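\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption (A)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eb}{\bar e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wg}{Wg}

\begin{document}

\title{Outlier eigenvalues for arbitrary deformations of single ring random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ and $\Sigma_n\ge0$ be deterministic $n\times n$ matrices of bounded norm, and let $U_n,V_n$ be independent Haar unitary matrices. We describe the outliers of $A_n+U_n\Sigma_nV_n$ with no assumption on the rank or the conditioning of $A_n$. In every domain, an explicit deterministic measure predicts the eigenvalues up to an error that is logarithmic in their number. When this number stays bounded, every limit of the eigenvalue process is the zero set of a determinant, possibly infinite, of independent Gaussian analytic functions. In a domain connected to infinity, outliers are stable as long as there are $o(\log n)$ of them, and this threshold is sharp. Finally, if $A_n-z$ has $n^{o(1)}$ small singular values, then the local statistics of the outer outliers are those of the deformed Ginibre ensemble at every scale.
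\end{abstract}

\maketitle

\section{Introduction}

\subsection{Deformed single ring model}

For each $n\ge1$, let $A_n$ be an $n\times n$ complex matrix, let $\Sigma_n$ be a non-negative diagonal matrix, and let $U_n,V_n$ be independent Haar unitary matrices. This paper concerns the eigenvalues of
\[
M_n=A_n+U_n\Sigma_nV_n .
\]
The case $A_n=0$ is the subject of the single ring theorem \cite{GKZ}. If $A_n$ and $\Sigma_n$ converge in $*$-moments to operators $a$ and $\Sigma$ in a $W^*$-probability space $(\mathcal A,\tau)$, then $M_n$ converges in $*$-moments to $a+u\Sigma$, where $u$ is a free Haar unitary. Bercovici and Zhong \cite{BZ} computed the Brown measure of this operator. Ho and Zhong \cite{HZ} proved, under regularity assumptions, that it is the limiting eigenvalue distribution of $M_n$. It gives no mass to the interiors of
\[
\Theta_{\rm out}=\{z:\tau(\Sigma^2)\,\tau(|a-z|^{-2})<1\},\qquad
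\Theta_{\rm in}=\{z:\tau(|a-z|^2)\,\tau(\Sigma^{-2})<1\}.
\]
The eigenvalues of $M_n$ in these sets are called outliers.

Ho, Yin and Zhong \cite{HYZ} studied outliers when $A_n$ is a bounded rank perturbation of a well-conditioned matrix and the spectrum of $a+u\Sigma$ equals the support of its Brown measure. They gave a sufficient condition for the outliers in $\Theta_{\rm out}$ to be \emph{stable}, that is, to follow the eigenvalues of $A_n$. They also showed that $\Theta_{\rm in}$ contains no outlier if $\|\Sigma_n^{-1}\|$ is bounded.

These hypotheses leave out long Jordan blocks, perturbations of growing rank, and small singular values of $\Sigma_n$. In such cases the outliers can remain random in the limit, and their number can diverge. Our aim is to determine, for an arbitrary bounded deformation, how many outliers there are and which point processes they can form.

\subsection{The second moment measure and Gaussian determinants}

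We write $\tr=\frac1n\Tr$, $\|X\|$ for the operator norm, and $\|X\|_2=(\Tr X^*X)^{1/2}$. Singular values are listed in \emph{increasing} order, $s_1(X)\le\dots\le s_n(X)$, and we put
\[
\varrho_k(X)=\frac1n\sum_{i>k}s_i(X)^{-2}.
\]
Let $e_k(X)$ be the $k$-th elementary symmetric polynomial of the $s_i(X)^2$, and let $\eb_k(X)=e_k(X)/\binom nk$.

Let $N_n$ be the eigenvalue counting measure of $M_n$, and let $f_n(z)=\det(M_n-z)$. By Lemma \ref{lem:moments} below,
\[
Z_n(z):=\E|f_n(z)|^2=\sum_{k=0}^n\eb_{n-k}(A_n-z)\,\eb_k(\Sigma_n).
\]
The function $\log Z_n$ is subharmonic, so
\[
\nu_n=\frac1{4\pi}\Delta\log Z_n
\]
is a positive deterministic measure, of total mass $n$.

Let $T(z)$ be a holomorphic family of Hilbert--Schmidt operators on $\ell^2(\mathbb N)$, and let $H$ be a matrix with finitely many non-zero entries. Let $\Gamma(z)$ be an infinite matrix whose entries are i.i.d.\ Gaussian analytic functions. Write $\Pi_l$ for the projection onto the first $l$ coordinates and $T_l=\Pi_lT\Pi_l$. We define the \emph{Gaussian determinant}
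\begin{equation}\label{eq:gdet}
\det\big(1+T(z)(\Gamma(z)-H)\big)=\lim_{l\to\infty}\det\big(1+T_l(z)(\Gamma(z)-H)\big).
\end{equation}
The limit exists in mean square, locally uniformly in $z$ (Lemma \ref{lem:gdet}).

Point processes are taken with the vague topology. Two families of points are \emph{$\varepsilon$-matched in a set $S$} if they have subfamilies, containing all their members in $S$, that are related by a bijection moving no point by more than $\varepsilon$.

\subsection{Main results}

Our first result counts eigenvalues. Its error is measured against the number of eigenvalues predicted in the region considered, not against $n$.

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ with the following property. Let $n,A_n,\Sigma_n$ be arbitrary. Let $B\subset\C$ be a bounded open set of area $|B|$, and let $L_B$ be an upper bound for $\|\Sigma_n\|$ and for $\|A_n-z\|$, $z\in B$. Then for every $g\in C_c^2(B)$,
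\[
\E\left|\int g\dd N_n-\int g\dd\nu_n\right|\le C\|\Delta g\|_\infty|B|\,\log\left(2+\frac{L_B^2\,\nu_n(B)}{|B|}\right).
\]
\end{theorem}

Thus the outliers in a fixed domain $B$ obey a law of large numbers whenever $\nu_n(B)\to\infty$, however slowly. The remaining results use one standing assumption, which does not include convergence in $*$-moments.

\begin{assumption}
$\|A_n\|,\|\Sigma_n\|\le L$ for all $n$, and $\tr\Sigma_n^2\to\sigma^2>0$.
\end{assumption}

Our main result describes every limit that can occur when the number of eigenvalues does not diverge.

\begin{theorem}\label{thm:main}
Assume {\rm(A)}. Let $D$ be a bounded connected open set, and suppose that $N_n(D_0)$ is tight for some open set $D_0\supset\overline D$. Then every subsequence has a further subsequence along which $N_n|_D$ converges in law to the zeros of
\begin{equation}\label{eq:limit}
h(z)\det\big(1+T(z)(\Gamma(z)-H)\big).
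\end{equation}
Here $h$ is a non-zero polynomial, $hT$ is a holomorphic Hilbert--Schmidt family on $D$, and $H$ is a finite matrix. The entries of $\Gamma$ are i.i.d.\ Gaussian analytic functions with covariance
\begin{equation}\label{eq:cov}
\E\,\Gamma_{ab}(z)\overline{\Gamma_{ab}(w)}=\frac{c(z,w)}{1-c(z,w)q(z,w)},
\end{equation}
where $c,q$ are positive semi-definite kernels with $c(z,z)q(z,z)<1$ on $D$. Almost surely, \eqref{eq:limit} extends holomorphically to $D$ and is not identically zero. Moreover, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Outer case.)} $c=\sigma^2$. The same convergence holds if $\Sigma_n$ is replaced by any bounded sequence with $\tr\Sigma_n^2\to\sigma^2$.
\item {\rm(Inner case.)} $h=1$, $T$ and $q$ are constant, and $c(z,w)=\lim\tr(A_n-z)(A_n-w)^*$. The same convergence holds if $A_n$ is replaced by any bounded sequence with the same limits of $\tr A_n$ and $\tr A_nA_n^*$.
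\end{enumerate}
\end{theorem}

If $A_n$ and $\Sigma_n$ converge in $*$-moments, then $D\subset\Theta_{\rm out}$ in case (a) and $D\subset\Theta_{\rm in}$ in case (b); see Remark \ref{rem:theta}. In the inner disk, the limit is explicit.

\begin{theorem}\label{thm:inner}
Assume {\rm(A)}, $\tr A_n\to\alpha$ and $\tr|A_n-\alpha|^2\to v$. Suppose that, for some fixed $k\ge0$,
\[
\sqrt n\,s_i(\Sigma_n)\to t_i<\infty\ \ (i\le k),\qquad \sqrt n\,s_{k+1}(\Sigma_n)\to\infty,\qquad \varrho_k(\Sigma_n)\to m<\infty,
\]
with $mv<1$. Put $r=(1/m-v)^{1/2}$. Then the eigenvalues of $(M_n-\alpha)/r$ in the open unit disk converge in law to the zeros of
\[
\zeta\mapsto\det\Big(mr\,\diag(t_1,\dots,t_k)+\sqrt{mv}\,G_0+\sum_{l\ge1}\zeta^lG_l\Big),
\]
where the $G_l$ are independent $k\times k$ matrices with i.i.d.\ standard complex Gaussian entries.
\end{theorem}

For $k=0$ there is no outlier, so \cite[Theorem 1.4]{HYZ} holds with no conditioning assumption on $A_n$. For $v=0$ and $t_i=0$, the limit consists of a $k$-fold point at the origin and the determinantal process of \cite{Krishnapur,PV}.

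Our next result shows that instability in the outer domain requires many outliers.

\begin{theorem}\label{thm:stable}
Assume {\rm(A)}. Let $D_0$ be a bounded connected open set containing a point $z_1$ with
\begin{equation}\label{eq:good}
\sup_n\|(A_n-z_1)^{-1}\|<\infty,\qquad\limsup_n\sigma^2\varrho_0(A_n-z_1)<1 .
\end{equation}
{\rm(}This holds whenever $|z_1|>2L$.{\rm)} Suppose that $N_n(D_0)/\log n\to0$ in probability. Then for every $D\Subset D_0$, with probability tending to one, the eigenvalues of $M_n$ and of $A_n$ are $o(1)$-matched in $D$.
\end{theorem}

In particular, a tight family of outliers that remains random in the limit can only live in a hole of the spectrum. The order $\log n$ cannot be improved.

\begin{example}\label{ex:jordan}
Let $b>0$, $\ell=\lceil b\log n\rceil$ and $\lambda>3+\sup_n\|\Sigma_n\|$. Let $A_n=(\lambda+J_\ell)\oplus0$, where $J_\ell$ is the nilpotent Jordan block of size $\ell$. With probability tending to one, $M_n$ has exactly $\ell$ eigenvalues in $\{|z-\lambda|<3/2\}$. Their empirical measure converges to the uniform law on the circle $|z-\lambda|=e^{-1/(2b)}$. So they are unstable, however small $b$ is. This is verified at the end of Section \ref{sec:stable}.
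\end{example}

Our last result concerns fluctuations. It applies to windows of any size, and it allows the total number of outliers to diverge.

\begin{theorem}\label{thm:univ}
Assume {\rm(A)}. Let $B_n$ be disks of radii $r_n$, contained in a fixed bounded set, with $\nu_n(B_n)=o(\log n)$. Suppose that for some $\theta<1$ and some positive integers $K_n=n^{o(1)}$,
\begin{equation}\label{eq:K}
\sup_{z\in B_n}\sigma^2\varrho_{K_n}(A_n-z)\le\theta .
\end{equation}
Let $\Sigma_n'\ge0$ be bounded, with $\tr\Sigma_n'^2=\tr\Sigma_n^2+O(n^{-1/2})$. Then $M_n$ and $A_n+U_n'\Sigma_n'V_n'$ can be coupled so that, with probability tending to one, their eigenvalues are $o(r_n)$-matched in the concentric disk of radius $r_n/2$.
\end{theorem}

\begin{remark}
Conditionally on its singular values, a complex Ginibre matrix has the form $U_n'\Sigma_n'V_n'$. Hence, in Theorem \ref{thm:main}(a) and Theorem \ref{thm:univ}, the comparison model may be $A_n$ plus a Ginibre matrix of entry variance $\tr\Sigma_n^2/n$. We do not know whether Theorem \ref{thm:univ} remains true when $K_n$ is a power of $n$.
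\end{remark}

Stable outliers of non-Hermitian matrices were studied by Tao \cite{Tao}, Bordenave and Capitaine \cite{BC}, and Benaych-Georges and Rochet \cite{BGR}, whose results were extended in \cite{HYZ}. Random limits are known for particular deformations. The result closest to Theorem \ref{thm:main} is in \cite[Section 1.5]{BC}. There the noise is i.i.d., $A_n$ is a well-conditioned diagonal matrix plus a delocalized matrix of rank one, and the outliers are close to the zeros of a Gaussian analytic function whose covariance has a denominator like that of \eqref{eq:cov}. It is noted there that rank $r$ should lead to an $r\times r$ determinant. Basak and Zeitouni \cite{BaZ} obtained random analytic limits for banded Toeplitz matrices with small noise. Bousseyroux and Potters \cite{BP} derived Gaussian analytic functions for finite rank multiplicative perturbations of invariant ensembles. In all these works the structure of the deformation is prescribed. In Theorem \ref{thm:main} it is deduced from the mere tightness of the number of eigenvalues.

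Deterministic equivalents for logarithmic determinants appear in \cite{VZ} for small noise. Han and Song \cite{HS} compare a determinant with its second moment, for matrices with a variance profile, up to a factor $e^{o(n)}$; such an error identifies the bulk but is too large to see outliers. The behavior of noisy Jordan blocks, including those of logarithmic size, is studied in \cite{DH,FPZ}.

\subsection{Outline of the proofs}

We expand $f_n(z)$ by degree in $U_n\Sigma_nV_n$. The terms are orthogonal, and their squared norms, divided by $Z_n(z)$, form a probability law on $\{0,\dots,n\}$. Let $\kappa_n(z)$ be the mean of $\min(k,n-k)$ under this law. Two estimates drive the paper:
\[
\nu_n\ge c\,\kappa_n(z)\dd^2z,\qquad\E\left|\log\frac{|f_n(z)|^2}{Z_n(z)}\right|\le C\log(2+\kappa_n(z)).
\]
The first uses an integral representation of the kind found by Fyodorov and Khoruzhenko \cite{FK}. The second uses an inequality of Dedieu and Shub \cite{DS}. Together they give Theorem \ref{thm:count}.

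If there are few eigenvalues, the degree must therefore stay close to $0$ or to $n$. These are the outer and inner cases. We then split a rescaled resolvent into a compact part, which gives $T$, and a part of vanishing operator norm, which gives $q$. As in \cite{BCG}, we pass to the limit through tightness of the characteristic polynomial and convergence of its coefficients. Theorem \ref{thm:stable} follows by propagating a resolvent bound away from $z_1$. Theorem \ref{thm:univ} follows by exchanging singular values two at a time, in the spirit of the replacement method of \cite{TV}.

Section \ref{sec:aux} collects auxiliary results, and Section \ref{sec:count} proves Theorem \ref{thm:count}. Section \ref{sec:gauss} gives a criterion for convergence to a Gaussian determinant. Sections \ref{sec:main}--\ref{sec:univ} prove the other theorems.

\section{Auxiliary results}\label{sec:aux}

\subsection{Elementary symmetric polynomials}

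We use $e_k$ and $\eb_k$ for tuples of non-negative numbers as well as for matrices. Recall that $e_k(X)=\|\wedge^kX\|_2^2$ is the sum of the squared moduli of the $k\times k$ minors of $X$.

\begin{lemma}\label{lem:ratio}
If $y_1\ge\dots\ge y_n\ge0$ and $0\le K\le k<n$, then
\[
\Big(\frac1n\sum_{i>k}y_i\Big)\eb_k(y)\le\eb_{k+1}(y)\le\frac{k+1}{k+1-K}\Big(\frac1{n-K}\sum_{i>K}y_i\Big)\eb_k(y).
\]
\end{lemma}

\begin{proof}
The first inequality follows from $(k+1)e_{k+1}(y)=\sum_{|I|=k}\prod_{i\in I}y_i\sum_{i\notin I}y_i$. For the second, let $y'=(y_{K+1},\dots,y_n)$ have mean $\mu$, and write $e_k(y)=\sum_{i\le K}e_i(y_1,\dots,y_K)e_{k-i}(y')$. For $l\ge k-K$, Newton's inequalities give $e_{l+1}(y')\le\mu\frac{n-k}{k+1-K}e_l(y')$. Apply this to each term.
\end{proof}

In particular $\eb_k(X)\le(\tr X^*X)^k$, which is Maclaurin's inequality, and
\begin{equation}\label{eq:lowQ}
\eb_{k+1}(X)\ge\big(\tr X^*X-k\|X\|^2/n\big)\,\eb_k(X).
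\end{equation}
For invertible $P$ we have $\eb_{n-k}(P)=|\det P|^2\eb_k(P^{-1})$. By continuity, whenever $\eb_{n-k}(P)>0$ and $K\le k<n$,
\begin{equation}\label{eq:ratioP}
\varrho_k(P)\le\frac{\eb_{n-k-1}(P)}{\eb_{n-k}(P)}\le\frac{k+1}{k+1-K}\cdot\frac n{n-K}\,\varrho_K(P).
\end{equation}
Put $w_k(P,Q)=\eb_{n-k}(P)\eb_k(Q)$. If $w_k>0$, then
\begin{equation}\label{eq:grow}
w_{k+1}\ge\varrho_k(P)\big(\tr Q^*Q-k\|Q\|^2/n\big)\,w_k .
\end{equation}

\begin{lemma}\label{lem:rank}
If $H$ has rank $j$ and $\|H\|\le1$, then
\[
e_{n-l}(P+n^{-1/2}H)\le4^j\max_{0\le i\le j}n^{-i}e_{n-l-i}(P).
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is diagonal. Expand each minor according to the set $I$ of entries of $H$ that are used. There are at most $2^j$ such sets. For fixed $I$, distinct minors of $P+n^{-1/2}H$ produce distinct minors of $P$, of size $n-l-|I|$. Now use the triangle inequality in $\ell^2$.
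\end{proof}

\subsection{Moments of determinants}

\begin{lemma}\label{lem:moments}
Let $U,V$ be independent Haar unitary matrices. The minors of $UQV$ are mutually orthogonal, and those of size $k$ have second moment $\eb_k(Q)/\binom nk$. With $w_k=w_k(P,Q)$,
\[
\E|\det(P+UQV)|^2=\sum_kw_k,\qquad\E|\det(P+UQV)|^4\le\sum_kw_k\cdot\sum_k(k+1)^2w_k .
\]
\end{lemma}

\begin{proof}
Orthogonality follows from invariance under diagonal unitary matrices on both sides. By invariance under permutations, the $\binom nk^2$ minors of size $k$ have the same second moment, and their squared moduli add up to $e_k(Q)$. Laplace expansion now gives the first formula.

For the second we may assume that $P$ is invertible; put $R=P^{-1}$. We use standard facts on Schur functions $s_\lambda$ \cite[Chapter I]{Mac}. The dual Cauchy identity gives $\det(1+X)^2=\sum_\lambda(k-l+1)s_\lambda(X)$, where $\lambda$ has two columns, of lengths $k\ge l\ge0$. By Schur orthogonality, the variables $s_\lambda(RUQV)$ are orthogonal, with second moments $s_\lambda(R^*R)s_\lambda(Q^*Q)/s_\lambda(1_n)^2$. The identity $s_\lambda=e_ke_l-e_{k+1}e_{l-1}$ gives $s_\lambda\le e_ke_l$ on non-negative arguments, and also
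\[
s_\lambda(1_n)=\binom nk\binom nl\frac{(k-l+1)(n+1)}{(k+1)(n-l+1)}\ge\binom nk\binom nl\frac{k-l+1}{k+1}.
\]
So the fourth moment is at most $\sum_{k\ge l}(k+1)^2w_kw_l$.
\end{proof}

\subsection{Subharmonic functions}

Let $D'\Subset D$ be bounded open sets with $D$ connected, let $K\subset D$ be compact, and let $m\ge1$. We use the following standard facts, with constants depending only on these sets; see \cite[Section 4.1]{Hor} and \cite[Lecture 11]{Levin}.
\begin{enumerate}[(P1)]
\item If $u$ is subharmonic on $D$, $u\le m$ and $\max_Ku\ge-m$, then $\|u\|_{L^1(D')}\le Cm$.
\item If $u$ is subharmonic and $\|u\|_{L^1(D)}\le m$, then $\sup_{D'}u\le Cm$ and $\Delta u(D')\le Cm$.
\item (Cartan.) Let $F$ be holomorphic with $\|\log|F|\|_{L^1(D)}\le m$, and let $0<\varepsilon<1/2$. Then $\log|F|\ge-Cm\log(1/\varepsilon)$ on $D'$, outside at most $Cm$ disks whose radii add up to at most $\varepsilon$.
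\item (Rouch\'e.) Let $F_1,F_2$ be holomorphic on $D$. Suppose that $|F_1-F_2|<|F_2|$ outside finitely many open disks whose radii add up to $\varepsilon<\frac12{\rm dist}(D',\partial D)$. Then the zeros of $F_1$ and $F_2$ are $2\varepsilon$-matched in $D'$.
\end{enumerate}
For (P4), apply Rouch\'e's theorem to each connected component of the union of the disks.

For a bounded open set $O$ we set
\begin{equation}\label{eq:pot}
p_n^O(z)=2\int_O\log\frac{|z-w|}{{\rm diam}\,O}\dd\nu_n(w).
\end{equation}
On $O$ this function is subharmonic and non-positive, $\log Z_n-p_n^O$ is harmonic, and $\|p_n^O\|_{L^1(O)}\le C_O\,\nu_n(O)$.

\section{Counting the outliers; proof of Theorem \ref{thm:count}}\label{sec:count}

We fix $n$ and drop it from the notation. Put $P=A-z$ and $w_k=w_k(P,\Sigma)$. At the points where $Z(z)>0$, which are all but finitely many, define
\[
\kappa(z)=\frac1{Z(z)}\sum_{k=0}^n\min(k,n-k)\,w_k .
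\]
By Markov's inequality, there is an index $k$ with
\begin{equation}\label{eq:mode}
\min(k,n-k)\le2\kappa,\qquad w_k\ge Z/(8\kappa+4).
\end{equation}

\subsection{A lower bound on $\nu$}

\begin{lemma}\label{lem:curv}
On $B$ we have $\nu\ge(2\pi L_B^2)^{-1}\kappa(z)\dd^2z$.
\end{lemma}

\begin{proof}
Let $z\in B$ not be an eigenvalue of $A$. Let $W$ be a Haar unitary matrix, and put $S_v=P^*P+vW^*\Sigma^2W$ for $v>0$. Expanding in principal minors gives $\E\det S_v=\sum_kv^k\binom nkw_k$. Hence
\[
Z=(n+1)\int_0^\infty\E\det S_v\,\frac{\dd v}{(1+v)^{n+2}}.
\]
Direct differentiation gives
\[
\partial_z\partial_{\bar z}\log\det S_v=\Tr\big[S_v^{-1}(1-PS_v^{-1}P^*)\big].
\]
The matrix $1-PS_v^{-1}P^*$ is non-negative, and its trace is $v\,\partial_v\log\det S_v$. Since $\|S_v\|\le L_B^2(1+v)$,
\[
\det S_v\cdot\partial_z\partial_{\bar z}\log\det S_v\ge\frac{v\,\partial_v\det S_v}{L_B^2(1+v)}.
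\]
By the Cauchy--Schwarz inequality, $\partial\bar\partial\log\int e^\psi\ge\int e^\psi\,\partial\bar\partial\psi\big/\int e^\psi$ for any family of real functions $\psi$. Therefore
\[
Z\,\partial_z\partial_{\bar z}\log Z\ge\frac{n+1}{L_B^2}\sum_kk\binom nkw_k\int_0^\infty\frac{v^k\dd v}{(1+v)^{n+3}}=\frac1{L_B^2}\sum_k\frac{k(n-k+1)}{n+2}\,w_k .
\]
The last coefficient is at least $\frac12\min(k,n-k)$, and $\nu=\pi^{-1}\partial_z\partial_{\bar z}\log Z$.
\end{proof}

\subsection{The typical size of the determinant}

For invertible $X$, put $\mathcal L_k(X)=\E\log\det(W_k^*X^*XW_k)$, where $W_k$ is a uniformly distributed $n\times k$ isometry. Formula \eqref{eq:order} below is close to formulas in \cite{For,GSC}, and we include a derivation.

\begin{lemma}\label{lem:corner}
We have $\mathcal L_k(X)\ge\log\eb_k(X)-C\log(2+b)$, where $b=\min(k,n-k)$.
\end{lemma}

\begin{proof}
We may assume that $0<k<n$ and that the $y_i=s_i(X)^2$ are distinct. The Gelfand--Naimark formula \cite[Chapter IV, Theorem 5.7]{Hel} reads
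\[
\E\det(W_k^*X^*XW_k)^s=c_{n,k}(s)\,\frac{\det\big[y_i^{\,n-j+s\mathbf 1_{j\le k}}\big]_{i,j}}{\det\big[y_i^{\,n-j}\big]_{i,j}},
\]
where $c_{n,k}$ is smooth, independent of $y$, and $c_{n,k}(0)=1$. Differentiate at $s=0$ and use Cramer's rule. This gives $\mathcal L_k(X)=c_{n,k}'(0)+\sum_{j\le k}r_j$. Here $r_j$ is the coefficient of $x^{n-j}$ in the Lagrange interpolant of $x^{n-j}\log x$ at the nodes $y_i$.

Let $p(x)=\prod_i(x-y_i)$. The interpolant of $1/(x+t)$ is $(1-p(x)/p(-t))/(x+t)$. Moreover $(x^{n-j}-(-t)^{n-j})/(x+t)$ is a polynomial of degree less than $n-j$. So the coefficient of $x^{n-j}$ in the interpolant of $x^{n-j}/(x+t)$ is
\[
\frac1t\cdot\frac{\sum_{l<j}e_l(y)t^{n-l}}{\prod_i(y_i+t)}=\frac{\PP(\mathcal N_t<j)}t .
\]
Here $\mathcal N_t=\#\{i:\xi_i>t\}$, where the $\xi_i$ are independent with $\PP(\xi_i>t)=y_i/(y_i+t)$. Since $\log x=\int_0^\infty\big(\frac1{1+t}-\frac1{x+t}\big)\dd t$, we find $r_j=\E\log\xi_{(j)}$, where $\xi_{(j)}$ is the $j$-th largest of the $\xi_i$. As $\mathcal L_k(1)=0$,
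\begin{equation}\label{eq:order}
\mathcal L_k(X)=\mathcal T(y)-\mathcal T(1,\dots,1),\qquad\mathcal T(y)=\E\sum_{j\le k}\log\xi_{(j)} .
\end{equation}

For each $t>0$, the layer cake formula gives $\mathcal T(y)=\log\big(t^k\prod_i(1+y_i/t)\big)-\delta(t)$, where
\[
\delta(t)=\int_t^\infty\E(\mathcal N_u-k)^+\frac{\dd u}u+\int_0^t\E(k-\mathcal N_u)^+\frac{\dd u}u\ge0 .
\]
For $y=(1,\dots,1)$ take $t=(n-k)/k$. Stirling's formula then gives $\mathcal T(1,\dots,1)\le\log\binom nk+C\log(2+b)$. For general $y$ we have $t^k\prod_i(1+y_i/t)\ge e_k(y)$. It therefore suffices to bound $\delta(t)$ for the value of $t$ with $\E\mathcal N_t=k$.

Put $d=|\E\mathcal N_u-k|$ and $\mathcal V={\rm Var}\,\mathcal N_u$. A direct computation gives $\mathcal V=-u\,\partial_u\E\mathcal N_u$, so $\dd u/u=|{\rm d}d|/\mathcal V$. For $u>t$ we have $d<k$, and $\E(\mathcal N_u-k)^+$ is at most each of
\[
\mathcal V/2\ \ (\text{if }d\le1),\qquad\mathcal V/(4d),\qquad(n-k)\mathcal V/d^2 .
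\]
These bounds follow respectively from $x^+\le x(x+1)/2$ for integers $x$, from $(x-d)^+\le x^2/(4d)$, and from Chebyshev's inequality. Use them on $d\le1$, on $1<d\le b$, and on $d>b$; the last range is empty unless $b=n-k$. The first integral in $\delta(t)$ is then at most $\frac32+\frac14\log b$. The second is bounded in the same way, using $n-\mathcal N_u$.
\end{proof}

\begin{proposition}\label{prop:point}
If $Z(z)>0$, then $\E\big|\log\big(|f(z)|^2/Z(z)\big)\big|\le C\log(2+\kappa(z))$.
\end{proposition}

\begin{proof}
The positive part of the logarithm has mean at most $1$. So it suffices to prove $\E\log|f|^2\ge\log Z-C\log(2+\kappa)$. The left side is upper semicontinuous in $(P,\Sigma)$ and the right side is continuous. We may therefore assume that $P$ and $\Sigma$ are invertible.

The inequality of Dedieu and Shub \cite{DS} states that, for invertible $X$, Haar unitary $V$, and eigenvalues ordered by decreasing modulus,
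\[
\E\sum_{i\le k}\log|\lambda_i(VX)|^2\ge\mathcal L_k(X).
\]
Take $X=P^{-1}U\Sigma$, so that $f=\det P\cdot\det(1+VX)$. Since $V$ and $e^{i\theta}V$ have the same law, Jensen's formula gives
\[
\E\log|\det(1+VX)|^2=\E\sum_i\log^+|\lambda_i(VX)|^2\ge\E\,\mathcal L_k(P^{-1}U\Sigma)=\mathcal L_k(P^{-1})+\mathcal L_k(\Sigma).
\]
The last equality holds because the range of $U\Sigma W_k$ is a uniform $k$-plane independent of $W_k$. By Lemma \ref{lem:corner}, for every $k$,
\[
\E\log|f|^2\ge\log w_k-C\log(2+\min(k,n-k)).
\]
Choose $k$ as in \eqref{eq:mode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We have $\int g\dd(N-\nu)=\frac1{4\pi}\int\Delta g\,\log(|f|^2/Z)\dd^2z$. Apply Proposition \ref{prop:point}, then Jensen's inequality for the average over $B$, and finally Lemma \ref{lem:curv}.
\end{proof}

\begin{corollary}\label{cor:tight}
Assume {\rm(A)}, and let $K$ be a compact subset of an open set $O$. If $\nu_n(K)\to\infty$ along a subsequence, then $\PP(N_n(O)\ge\nu_n(K)/2)\to1$ along it.
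\end{corollary}

\begin{proof}
Fix a small $\delta>0$. Let $K_0=K$, and for $j\ge1$ let $K_j\subset O$ be the open $\delta(1-2^{-j})$-neighborhood of $K$. Put $m_j=\nu_n(K_j)\le n$, and take $n$ large enough that $m_0\ge3$. There is a first index $j$ with $m_{j+1}\le m_j^2$. Then $m_j\ge m_0^{2^j}$, so $4^j\le\log^2m_j$.

Take $0\le g\le1$ equal to $1$ on $K_j$, supported in $K_{j+1}$, with $\|\Delta g\|_\infty\le C4^j$. Then $\int g\dd\nu_n\ge m_j\ge\nu_n(K)$, while the error in Theorem \ref{thm:count} is $O(\log^3m_j)=o(m_j)$.
\end{proof}

\section{Convergence to a Gaussian determinant}\label{sec:gauss}

We regard $n\times n$ matrices as operators on the first $n$ coordinates of $\ell^2(\mathbb N)$. Let $\beta_l(X)$ be the sum of the squared singular values of $X$, with the $l$ largest omitted.

\subsection{Expansion by degree}

Let $G$ be a finite random matrix whose minors are orthogonal, those of size $k$ having second moment $b_k$. Let $H$ be supported in the $r\times r$ upper left corner. Let $\Phi_k(X)$ be the part of $\det(1+X(G-H))$ that is homogeneous of degree $k$ in $G$. Then
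\begin{equation}\label{eq:deg}
\|\Phi_k(X)-\Phi_k(X')\|_{L^2}\le Cb_k^{1/2}\max_{0\le i\le r}\|\wedge^{k+i}X-\wedge^{k+i}X'\|_2,
\end{equation}
where $C$ depends only on $r$ and $\|H\|$. Indeed, by the Cauchy--Binet formula and Laplace expansion,
\[
\det(1+X(G-H))=\sum_{I,I'}\det H_{I,I'}\sum_{J\supset I,\ J'\supset I'}\pm\det X_{J',J}\,\det G_{J\setminus I,\,J'\setminus I'}.
\]
Only boundedly many pairs $(I,I')$ contribute, and for each of them the minors of $G$ in the inner sum are distinct. The same argument, together with $e_{k+i}(X)\le e_k(X)\|X\|_2^{2i}$, gives
\begin{equation}\label{eq:deg2}
\E|\Phi_k(X)|^2\le C(1+\|X\|_2)^{2r}\,b_k\,e_k(X).
\end{equation}

\begin{lemma}\label{lem:gdet}
The limit \eqref{eq:gdet} exists in mean square, locally uniformly in $z$.
\end{lemma}

\begin{proof}
Here $b_k=k!\,\gamma^k$, where $\gamma$ is the variance of an entry of $\Gamma(z)$. For $s>0$ and any $l$,
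\[
s^ke_k(T)\le\det(1+sT^*T)\le(1+s\|T\|^2)^le^{s\beta_l(T)}.
\]
As $\beta_l(T(z))\to0$ locally uniformly, the right side is at most $C_\varepsilon e^{\varepsilon s}$ for every $\varepsilon>0$. Taking $s=k/\varepsilon$ gives $k!\,e_k(T)\le C_\varepsilon(e\varepsilon)^k$. Since $e_k(T_l)\le e_k(T)$, the bounds \eqref{eq:deg} and \eqref{eq:deg2} show that the finite determinants form a Cauchy sequence in $L^2$, locally uniformly in $z$. The mean value inequality for holomorphic functions moves the supremum over $z$ inside the expectation.
\end{proof}

\subsection{The convergence criterion}

\begin{proposition}\label{prop:conv}
Let $Q_n(z)$ and $X_n(z)$ be holomorphic $n\times n$ families on an open set $\Omega$, with $\|Q_n\|$ and $\|X_n\|_2$ locally bounded for large $n$. Let $H_n\to H$ be supported in a fixed upper left corner. Suppose that, for all $z,w\in\Omega$,
\begin{gather*}
\tr Q_n(z)Q_n(w)^*\to c(z,w),\qquad\|X_n(z)-T(z)\|\to0,\\
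\Tr X_n(z)X_n(w)^*\to\Tr T(z)T(w)^*+q(z,w),\qquad c(z,z)q(z,z)<1 .
\end{gather*}
Put $G_n(z)=\sqrt n\,U_nQ_n(z)V_n$. Then $\Phi_n=\det(1+X_n(G_n-H_n))$ has locally bounded second moments. It converges in law, locally uniformly on $\Omega$, to
\[
\Psi=e^{\xi}\det(1+T(\Gamma-H)).
\]
Here $\Gamma$ is as in \eqref{eq:cov}, and $\xi$ is an independent Gaussian analytic function with covariance $-\log(1-cq)$.
\end{proposition}

The Gaussian variables come from the following lemma.

\begin{lemma}\label{lem:wick}
Let $G_n$ be as above. Let $D_n(z)$ satisfy $\sup_n\|D_n(z)\|_2<\infty$, $\|D_n(z)\|\to0$ and $\Tr D_n(z)D_n(w)^*\to q(z,w)$. Then the processes
\[
\Tr(D_nG_n)^m,\qquad\big(G_n(D_nG_n)^{m-1}\big)_{ab}\qquad(m,a,b\ge1)
\]
converge jointly in moments to independent centered circular Gaussian processes $\xi_m$ and $\gamma_{m,ab}$, with covariances $m(cq)^m$ and $c^mq^{m-1}$.
\end{lemma}

\begin{proof}
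Each of these variables is a word $\Tr(B_1G_n\cdots B_mG_n)$. In a word of the first kind every $B_i$ is $D_n$. In a word of the second kind one $B_i$ is a matrix unit and the others are $D_n$.

Let $\rho_\pi$ denote the action of a permutation $\pi$ on $(\C^n)^{\otimes p}$. A product of words of total degree $p$ has the form $n^{p/2}\Tr(\mathbf BU_n^{\otimes p}\mathbf QV_n^{\otimes p})$. Here $\mathbf Q=Q_1\otimes\dots\otimes Q_p$, each $Q_s$ is a value of $Q_n$, and $\mathbf B$ is a permutation operator times $B_1\otimes\dots\otimes B_p$. In particular $\|\mathbf B\|_2=O(1)$.

Products of different degrees are orthogonal. For two products of degree $p$, the Weingarten formula \cite{CS} gives the inner product
\[
n^p\sum_{\pi,\pi',\eta,\eta'}\Wg(\pi\eta^{-1})\Wg(\pi'\eta'^{-1})\,\Tr(\mathbf B\rho_\pi\mathbf B'^*\rho_{\pi'}^{-1})\,\Tr(\mathbf Q\rho_{\eta'}\mathbf Q'^*\rho_\eta^{-1}),
\]
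where $\Wg(\pi)=n^{-p}(\mathbf 1_{\pi={\rm id}}+O(1/n))$. The first trace is $O(1)$ by the Cauchy--Schwarz inequality. The second is $O(n^p)$, and it is $O(n^{p-1})$ unless $\eta=\eta'$. So, up to $O(1/n)$, only the terms with $\pi=\pi'=\eta=\eta'$ remain. The permutation $\pi$ then pairs the copies of $G_n$ in the two products, and each pair contributes a factor converging to a value of $c$.

For such a term, the first trace is a product of traces of alternating words in the $B_i$ and the $B_j'^*$. A trace that contains a $D_n$ or a $D_n^*$ tends to zero unless it equals $\Tr D_n(z)D_n(w)^*$. Indeed, in a longer word we bound one such factor in operator norm and two other factors in Hilbert--Schmidt norm, and the entries of $D_n$ tend to zero.

Hence a pairing that survives sends two copies of $G_n$ separated by a $D_n$ to two copies separated by a $D_n$, in the same order, and so does its inverse. It therefore matches whole words of the same kind and length. This can be done in $m$ ways for the first kind. For the second kind it can be done in one way, and only if the indices $(a,b)$ agree. The result is Wick's formula for the stated processes.
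\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
\noindent{\it Step 1: high degrees.} Let $\Phi_{n,k}$ be the part of $\Phi_n$ of degree $k$. By \eqref{eq:deg2}, Lemma \ref{lem:moments} and Maclaurin's inequality,
\[
\E|\Phi_{n,k}|^2\le C(\tr Q_n^*Q_n)^k\,\eb_k(\sqrt nX_n).
\]
At each point $\beta_l(X_n)\to\beta_l(T)+q$. Given $z_0$, choose $l$ with $c\,(\beta_l(T)+q)<1$ at $z_0$. By Cauchy's estimates, $\tr Q_n^*Q_n\cdot\beta_l(X_n)$ stays below a constant less than $1$ near $z_0$, for large $n$. Lemma \ref{lem:ratio} with $K=l$ then gives $\E|\Phi_{n,k}|^2\le C\theta^k$ near $z_0$, for some $\theta<1$.

So the second moments are locally bounded, and $\Phi_n$ is tight as a random holomorphic function. It remains to identify its limit at finitely many points.

\smallskip\noindent{\it Step 2: low degrees.} Fix $l$ such that all $H_n$ are supported in the $l\times l$ corner. Put
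\[
D_n=(1-\Pi_l)(X_n-T_n)(1-\Pi_l),\qquad X_n^{(l)}=T_l+D_n .
\]
The matrices $D_n$ satisfy the hypotheses of Lemma \ref{lem:wick}, and $\limsup_n\|X_n-X_n^{(l)}\|_2\le\|T-T_l\|_2$. By \eqref{eq:deg}, replacing $X_n$ by $X_n^{(l)}$ changes $\Phi_{n,k}$ in $L^2$ by at most $C_k\|T-T_l\|_2+o(1)$.

Since $D_nH_n=H_nD_n=0$, we have the following identity of formal power series in $t$:
\[
\det\big(1+X_n^{(l)}(tG_n-H_n)\big)=\det(1+tD_nG_n)\,\det\Big(1+T_l\big(tG_n(1+tD_nG_n)^{-1}-H_n\big)\Big).
\]
Each coefficient on the right is a fixed polynomial in $H_n$ and the variables of Lemma \ref{lem:wick}. The coefficients therefore converge jointly in law to those of $e^{\xi(t)}\det(1+T_l(\Gamma(t)-H))$, where
\[
\xi(t)=\sum_{m\ge1}\frac{(-1)^{m-1}t^m}m\,\xi_m,\qquad\Gamma(t)_{ab}=\sum_{m\ge1}(-1)^{m-1}t^m\gamma_{m,ab}.
\]

\smallskip\noindent{\it Step 3: summation.} As $cq<1$, these series converge almost surely in a disk of radius greater than $1$. The functions $\xi=\xi(1)$ and $\Gamma=\Gamma(1)$ have the announced covariances.

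The circle acts on the Gaussian variables, preserving their law, by giving weight $m$ to $\xi_m$ and $\gamma_{m,ab}$. The coefficient of $t^k$ in Step 2 is the orthogonal component of weight $k$ of $\Psi^{(l)}=e^\xi\det(1+T_l(\Gamma-H))$. By Lemma \ref{lem:gdet} and independence, $\Psi^{(l)}\to\Psi$ in $L^2$. Truncate at degree $k_0$, and let first $n$, then $l$, then $k_0$ tend to infinity. The errors vanish by Steps 1 and 2.
\end{proof}

\section{Boundedly many outliers; proofs of Theorems \ref{thm:main} and \ref{thm:inner}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass to subsequences freely, and assume that $\tr A_n\to\alpha$ and that $\tr A_nA_n^*$ converges. By Corollary \ref{cor:tight}, after shrinking $D_0$, we may assume that $D_0$ is bounded and connected and that $\nu_n(D_0)\le C$. Let $p_n=p_n^{D_0}$ be as in \eqref{eq:pot}. By Lemma \ref{lem:curv},
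\begin{equation}\label{eq:L1}
\int_{D_0}(\kappa_n+|p_n|)\dd^2z\le C .
\end{equation}

\noindent{\it Step 1: the two cases.} By Fatou's lemma, there is a point $z_0\in D\setminus\{\alpha\}$, not an eigenvalue of any $A_n$, at which $\kappa_n$ and $p_n$ are bounded along a subsequence. By \eqref{eq:mode}, there is a fixed $j$ such that, at $z_0$, the term of index $j$ or the term of index $n-j$ is at least a fixed fraction of $Z_n$.

In the first (outer) case put $P_n(z)=A_n-z$ and $Q_n(z)=\Sigma_n$. In the second (inner) case put $P_n(z)=\Sigma_n$ and $Q_n(z)=A_n-z$. Note that $\det(M_n-z)=\det(U_nV_n)\det(\Sigma_n+U_n^*(A_n-z)V_n^*)$. So in both cases we may take $f_n=\det(P_n+U_nQ_nV_n)$. From now on $w_k=w_k(P_n,Q_n)$, so that $Z_n\le Cw_j$ at $z_0$.

The kernel $\tr Q_n(z)Q_n(w)^*$ converges to the kernel $c$ of the theorem, and $c(z,z)>0$ for $z\ne\alpha$. By \eqref{eq:lowQ}, for each fixed $k$, $\eb_k(Q_n)$ is bounded below locally uniformly on $D_0\setminus\{\alpha\}$, for large $n$.

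\smallskip\noindent{\it Step 2: normalization.} At $z_0$ we have $w_{j+1}\le Z_n\le Cw_j$, so \eqref{eq:grow} gives $\varrho_j(P_n(z_0))\le C$. Using the singular value decomposition, choose a partial isometry $H_n$ of rank $j$ such that adding $n^{-1/2}H_n$ to $P_n(z_0)$ raises its $j$ smallest singular values by $n^{-1/2}$ and leaves the others unchanged. Put
\[
\widetilde P_n(z)=P_n(z)+n^{-1/2}H_n,\qquad d_n=\det\widetilde P_n,\qquad X_n=n^{-1/2}\widetilde P_n^{-1}.
\]
Then
\begin{equation}\label{eq:fd}
f_n/d_n=\det\big(1+X_n(G_n-H_n)\big),\qquad G_n=\sqrt n\,U_nQ_nV_n .
\end{equation}
At $z_0$ we have $\|X_n\|_2^2\le j+\varrho_j(P_n)\le C$, and therefore
\begin{equation}\label{eq:base}
Z_n\le Cw_j\le C\eb_{n-j}(\widetilde P_n)\le C|d_n|^2\|X_n\|_2^{2j}\le C|d_n|^2\quad\text{at }z_0 .
\end{equation}
In the other direction, $|d_n|^2\|X_n\|_2^2=e_{n-1}(\widetilde P_n)/n$. So Lemma \ref{lem:rank}, with $l=0$ and $l=1$, gives
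\begin{equation}\label{eq:upper}
|d_n|^2(1+\|X_n\|_2^2)\le C\sum_{k\le j+1}w_k\le CZ_n
\end{equation}
locally uniformly on $D_0\setminus\{\alpha\}$.

The function $u_n=\log|d_n|^2-(\log Z_n-p_n)$ is subharmonic on $D_0$. It is locally bounded above by \eqref{eq:upper}; near $\alpha$ we use the maximum principle. It is bounded below at $z_0$ by \eqref{eq:base}. By (P1) and (P2), $u_n$ is bounded in $L^1(D_1)$, and $d_n$ has boundedly many zeros in $D_1$, where we fix $D\Subset D_1\Subset D_0$.

Let $h_n$ be the monic polynomial with these zeros. We may assume that $h_n\to h$. The function
\[
\log\big(|h_n|^2Z_n/|d_n|^2\big)=\log|h_n|^2-u_n+p_n
\]
is subharmonic and bounded in $L^1(D_1)$. By (P2) it is locally bounded above. Thus $F_n=h_nf_n/d_n$ is holomorphic on $D_1$, has the same zeros as $f_n$, and has locally bounded second moments. By \eqref{eq:upper} and the maximum principle, $h_nX_n$ is holomorphic and locally bounded in $\|\cdot\|_2$ on $D_1$.

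Put $\Omega=D\setminus(\{h=0\}\cup\{\alpha\})$. We have shown that
\begin{equation}\label{eq:comp}
Z_n\asymp|d_n|^2\asymp\sum_{k\le j+1}w_k\quad\text{locally uniformly on }\Omega .
\end{equation}

\smallskip\noindent{\it Step 3: the compact part of the resolvent.} Let $(z_a)$ be dense in $D_1$. List the left and right singular vectors of $H_n$ that belong to non-zero singular values. Continue the list with the left and right singular vectors of the $l$-th largest singular value of $(h_nX_n)(z_a)$, taking the pairs $(a,l)$ in an order independent of $n$. Choose an orthonormal basis of $\C^n$ whose first $i$ vectors span a space containing the first $i$ listed vectors, for every $i\le n$. Conjugating to this basis does not change the law of the process $G_n$.

In this basis $H_n$ is supported in a fixed corner. Moreover, for each $(a,l)$ there is an $i$, independent of $n$, with
\[
\big\|(h_nX_n)(z_a)-\Pi_i(h_nX_n)(z_a)\Pi_i\big\|\le C_a\,l^{-1/2}.
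\]
Along a subsequence all matrix entries converge. Then $H_n\to H$, and $h_nX_n$ converges in operator norm at every $z_a$. By equicontinuity it converges on all of $D_1$. The limit is a holomorphic Hilbert--Schmidt family, which we write as $hT$.

By Montel's theorem, we may also assume that $\Tr(X_n-T)(z)\,(X_n-T)(w)^*$ converges on $\Omega\times\Omega$ to a positive semi-definite kernel $q$. Since $X_n\to T$ weakly in the Hilbert--Schmidt class, this is the kernel $q$ of Proposition \ref{prop:conv}. In the inner case $d_n$ and $X_n$ do not depend on $z$. So $h=1$, and $T$ and $q$ are constant.

\smallskip\noindent{\it Step 4: $cq<1$.} Fix $z\in\Omega$. By interlacing, $\varrho_k(P_n)\ge\beta_{k+j}(X_n)$. Hence $\liminf_n\varrho_k(P_n)\ge q(z,z)$ for each $k$. By \eqref{eq:comp}, there is an $\varepsilon>0$ such that $w_k\ge\varepsilon Z_n$ for some $k\le j+1$. Iterating \eqref{eq:grow} and using $\sum_kw_k=Z_n$, we get
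\[
\varepsilon\sum_{i=0}^l\big(c(z,z)q(z,z)\big)^i\le1\quad\text{for all }l .
\]
So $cq<1$ on $\Omega$.

In the outer case, write $q(z,w)=\langle\phi(z),\phi(w)\rangle$ with $\phi$ holomorphic and Hilbert space valued. Then $\|\phi\|<1/\sigma$, so $\phi$ extends across the finite set $D\setminus\Omega$. In the inner case $q$ is constant. In both cases the maximum principle gives $cq<1$ on all of $D$. Thus $\xi$ and $\Gamma$ are holomorphic on $D$.

\smallskip\noindent{\it Step 5: conclusion.} The sequence $F_n$ is tight as a random holomorphic function on $D$. By \eqref{eq:fd} and Proposition \ref{prop:conv}, its limit $F$ is given on $\Omega$ by $he^\xi\det(1+T(\Gamma-H))$. Since $e^\xi$ has no zero in $D$, the function \eqref{eq:limit} extends to $D$ and has the same zeros as $F$.

By \eqref{eq:L1}, there is a point $z\in\Omega$ at which $\kappa_n$ is bounded along a subsequence. There $\E|\log|F_n(z)||$ is bounded, by Proposition \ref{prop:point} and \eqref{eq:comp}. Hence $F(z)\ne0$ almost surely. Hurwitz's theorem now gives the convergence of the zeros.

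Finally, replace $Q_n$ as in (a) or (b). The objects $P_n,H_n,d_n,h_n,X_n$ and the kernel $c$ do not change. Proposition \ref{prop:conv} gives the same limit on $\Omega$, with locally bounded second moments. The maximum principle extends these bounds, and hence the convergence, to $D$.
\end{proof}

\begin{remark}\label{rem:theta}
Suppose that $P_n(z)\to p(z)$ in $*$-moments. For $\eta>0$ we have $\tr(|\widetilde P_n|^2+\eta)^{-1}\le l/(n\eta)+\beta_l(X_n)$. Letting $n\to\infty$, $l\to\infty$ and $\eta\to0$ gives $\tau(|p(z)|^{-2})\le q(z,z)$ on $\Omega$. By lower semicontinuity this holds on $D$. So $cq<1$ gives $D\subset\Theta_{\rm out}$ in the outer case and $D\subset\Theta_{\rm in}$ in the inner case.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Order the diagonal of $\Sigma_n$ increasingly. Use \eqref{eq:fd} with $P_n=\Sigma_n$, $Q_n=A_n-z$ and $H_n=\Pi_k$. Then $X_n=(\sqrt n\,\Sigma_n+\Pi_k)^{-1}$ converges in norm to $T=\diag((1+t_i)^{-1})_{i\le k}\oplus0$. Moreover $q=m$ and $c(z,w)=v+(z-\alpha)\overline{(w-\alpha)}$. So $cq<1$ exactly when $|z-\alpha|<r$, and Proposition \ref{prop:conv} applies in this disk.

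The Gaussian determinant is a positive multiple of $\det(\diag(t_i)+\Pi_k\Gamma\Pi_k)$, taken on $\C^k$. With $z=\alpha+r\zeta$ and $w=\alpha+r\zeta'$,
\[
\frac c{1-mc}=\frac1{m^2r^2}\Big(mv+\sum_{l\ge1}(\zeta\overline{\zeta'})^l\Big).
\]
This identifies the limit. It is almost surely non-zero at $\zeta=1/2$, so Hurwitz's theorem applies.
\end{proof}

\section{Stability of few outliers; proof of Theorem \ref{thm:stable}}\label{sec:stable}

Put $d_n=\det(A_n-z)$, $X_n=n^{-1/2}(A_n-z)^{-1}$, $G_n=\sqrt n\,U_n\Sigma_nV_n$ and $w_k=w_k(A_n-z,\Sigma_n)$. Then $w_0=|d_n|^2$ and $f_n/d_n=\det(1+X_nG_n)$. For any matrix $X$, Lemma \ref{lem:moments} and Maclaurin's inequality give
\begin{equation}\label{eq:geo}
\E|\det(1+XG_n)|^2\le\sum_{k\ge0}\big(\tr\Sigma_n^2\,\|X\|_2^2\big)^k .
\end{equation}

The conditions \eqref{eq:good} hold uniformly on a small closed disk $B\subset D_0$ around $z_1$. We work on a connected open set $O$ with $\overline D\cup B\subset O\Subset D_0$, which we shrink finitely many times without changing its name. By Corollary \ref{cor:tight}, $m_n:=1+\nu_n(O)=o(\log n)$ for the initial choice of $O$.

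\smallskip\noindent{\it Step 1: a resolvent bound.} We have $|d_n|^2\le Z_n$ everywhere, and $Z_n\le C|d_n|^2$ on $B$ by \eqref{eq:geo}. So the subharmonic function $\log|d_n|^2-(\log Z_n-p_n^O)$ is non-positive, and its maximum on $B$ is at least $-Cm_n$. By (P1) and (P2), after shrinking $O$, its $L^1$ norm and the number of zeros of $d_n$ are at most $Cm_n$. Let $h_n$ be the monic polynomial with these zeros. As in Step 2 of Section \ref{sec:main}, (P2) gives
\[
|h_n|^2Z_n/w_0\le e^{Cm_n}=n^{o(1)}\quad\text{on }O .
\]

Since $w_1/w_0=\tr\Sigma_n^2\,\|X_n\|_2^2$, it follows that $\|h_nX_n\|\le n^{o(1)}$ on $O$. On $B$ we have the stronger bound $\|h_nX_n\|\le n^{-1/2+o(1)}$. The function $\log\|h_nX_n\|$ is subharmonic. So the two-constants theorem gives $\|h_nX_n\|\le n^{-2\delta}$ on a smaller $O$, for some $\delta>0$ and all large $n$.

Choose $\varepsilon_n\to0$ with $\varepsilon_n\ge1/\log n$ and $m_n\log(1/\varepsilon_n)=o(\log n)$. By (P3), $|h_n|\ge n^{-o(1)}$ outside a union $\mathcal E_n$ of at most $Cm_n$ disks whose radii add up to at most $\varepsilon_n$. Thus, on $O\setminus\mathcal E_n$,
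\[
\|X_n\|\le n^{-\delta},\qquad Z_n\le n^{o(1)}w_0 .
\]
Apply \eqref{eq:grow} for $k\le\log n$, using $\varrho_k(A_n-z)\ge\|X_n\|_2^2-kn^{-2\delta}$. If $\sigma^2\|X_n\|_2^2$ exceeded $1$ by a fixed amount, then $Z_n/w_0$ would exceed a fixed positive power of $n$. Hence
\begin{equation}\label{eq:one}
\sigma^2\|X_n\|_2^2\le1+o(1)\quad\text{uniformly on }O\setminus\mathcal E_n .
\end{equation}

\smallskip\noindent{\it Step 2: removing the poles.} Fix a smoothly bounded connected open set $O'$ with $\overline D\cup B\subset O'\Subset O$, and let $O'_t$ be its $t$-neighborhood. Fix a small $t_0>0$. The boundary $\partial O'_t$ avoids $\mathcal E_n$ for all $t$ outside a set of measure $2\varepsilon_n$. Choose such a $t\in[3t_0,4t_0]$, and define
\[
X_n^\circ(z)=\frac1{2\pi i}\int_{\partial O'_t}\frac{X_n(w)}{w-z}\dd w .
\]
This function is holomorphic in $O'_t$, and $\|X_n^\circ\|\le Cn^{-\delta}$ on $\overline{O'_{2t_0}}$. The difference $X_n-X_n^\circ$ equals $X_n$ times the Riesz projection of $A_n$ for its eigenvalues in $O'_t$. So it has rank at most $Cm_n$, and
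\begin{equation}\label{eq:close}
\|X_n-X_n^\circ\|_2\le Cm_n^{1/2}n^{-\delta}\quad\text{on }\overline{O'_{2t_0}}\setminus\mathcal E_n .
\end{equation}

Apply the maximum principle on a second boundary $\partial O'_s$ that avoids $\mathcal E_n$, with $s\in[t_0,2t_0]$. By \eqref{eq:one} and \eqref{eq:close}, $\sigma^2\|X_n^\circ\|_2^2\le1+o(1)$ on $O'_{t_0}$. Every locally uniform limit of these functions is subharmonic, is at most $1$, and is less than $1$ on $B$ by \eqref{eq:good}. By the strong maximum principle,
\begin{equation}\label{eq:sub}
\limsup_n\sup_{O'}\sigma^2\|X_n^\circ\|_2^2<1 .
\end{equation}

Along subsequences, Proposition \ref{prop:conv} now applies with $T=0$ and $H=0$. It shows that every limit of $\Phi_n^\circ=\det(1+X_n^\circ G_n)$ on $O'$ has the form $e^\xi$. So the supremum of $1/|\Phi_n^\circ|$ over any compact subset of $O'$ is tight.

\smallskip\noindent{\it Step 3: comparison.} By \eqref{eq:geo} and \eqref{eq:sub}, the holomorphic map $X\mapsto\det(1+XG_n)$, with values in $L^2(\PP)$, is bounded on a Hilbert--Schmidt ball of fixed radius around $X_n^\circ(z)$. Cauchy's estimate and \eqref{eq:close} give, for large $n$,
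\[
\E|f_n/d_n-\Phi_n^\circ|^2\le n^{-\delta}\quad\text{on }O'\setminus\mathcal E_n .
\]
Enlarge the radius of each disk of $\mathcal E_n$ by $\varepsilon_n/m_n\ge(\log n)^{-2}$. The radii still add up to $O(\varepsilon_n)$. By the mean value inequality, $f_n/d_n-\Phi_n^\circ\to0$ in probability, uniformly on a neighborhood of $\overline D$ with the enlarged disks removed. Applying (P4) to $f_n$ and $d_n\Phi_n^\circ$ completes the proof. \qed

\begin{proof}[Verification of Example \ref{ex:jordan}]
Let $z=\lambda+\zeta$ with $|\zeta|\le1-\delta$. The matrix $J_\ell$ is a rank one perturbation of a unitary matrix, so $s_2(J_\ell-\zeta)\ge\delta$. The product of the $\ell-1$ largest singular values of $J_\ell-\zeta$ is the norm of its adjugate, which lies in $[1,C_\delta]$.

Also $\sigma^2\varrho_1(A_n-z)=\sigma^2|z|^{-2}+o(1)$ stays below $1$. By \eqref{eq:ratioP}, the $w_k$ decay geometrically from a fixed index on. Evaluating the remaining terms, with $s_i=s_i(A_n-z)$, gives
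\[
Z_n(z)\asymp\Big(s_1^2+\frac1n\Big)\prod_{i>1}s_i^2\asymp|z|^{2(n-\ell)}\Big(|\zeta|^{2\ell}+\frac1n\Big).
\]
So in $\{|\zeta|<1\}$ the measure $\nu_n/\ell$ converges vaguely to the uniform law on $|\zeta|=e^{-1/(2b)}$. By Theorem \ref{thm:count}, so does $N_n/\ell$, in probability.

Near the circle $|\zeta|=3/2$, Proposition \ref{prop:conv} gives $f_n/d_n\to e^\xi$. By the argument principle, $M_n$ has exactly $\ell$ eigenvalues inside this circle with probability tending to one. Finally, \eqref{eq:good} holds at $z_1=\lambda+5/4$.
\end{proof}

\section{Universality at every scale; proof of Theorem \ref{thm:univ}}\label{sec:univ}

Write $K=K_n$ and $\sigma_n^2=\tr\Sigma_n^2$. For $z\in B_n$, put $w_k^\circ=\eb_{n-k}(A_n-z)\sigma_n^{2k}$ and $Z^\circ=\sum_kw_k^\circ$.

\smallskip\noindent{\it Step 1: moment bounds.} By \eqref{eq:K} and \eqref{eq:ratioP}, there are constants $\theta'<1$ and $C_1$ such that $w_{k+1}^\circ\le\theta'w_k^\circ$ for all $k\ge C_1K$. By \eqref{eq:lowQ}, $\eb_k(\Sigma_n)\ge\sigma_n^{2k}/2$ for $k=O(K)$ and large $n$. With Maclaurin's inequality, this gives
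\begin{equation}\label{eq:ZZ}
Z_n\asymp Z^\circ,\qquad\kappa_n\le CK\qquad\text{on }B_n .
\end{equation}

Let $p_n=p_n^{B_n}$. Since $B_n$ is a disk, there is a holomorphic function $g_n$ without zeros such that $\log Z_n-p_n=\log|g_n|^2$. In particular $Z_n\le|g_n|^2$. For a diagonal matrix $Q$, put
\[
F_Q(z)=\det(A_n-z+U_nQV_n)/g_n(z).
\]
Fix $\delta>0$ with $(1+\delta)\theta'<1$. If $\tr Q^*Q\le\sigma_n^2(1+\delta/K)$, then $w_k(A_n-z,Q)\le(1+\delta/K)^kw_k^\circ$. Lemma \ref{lem:moments} then gives
\begin{equation}\label{eq:four}
\E|F_Q(z)|^4\le CK^2 .
\end{equation}
No bound on $\|Q\|$ is needed here.

Rescale $B_n$ to the unit disk. Let $\widehat F_Q$ be the Taylor polynomial of $F_Q$ of degree less than $m=\lceil10\log n\rceil$. We regard it as a vector of $\C^m$, with the norm of $L^2$ on the circle of radius $0.9$. By \eqref{eq:four}, $\E\|\widehat F_Q\|^4\le CK^2$. Also by \eqref{eq:four}, the supremum of $|F_Q-\widehat F_Q|$ on the disk of radius $0.8$ has mean at most $C\sqrt K/n$.

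\smallskip\noindent{\it Step 2: exchanging two singular values.} Let $Q$ have bounded non-negative entries, with $\tr Q^2=\sigma_n^2+O(n^{-1/2})$. Single out two of its entries, $x_1$ and $x_2$. The determinant is affine in each of them, so
\[
\widehat F_Q=a+x_1b_1+x_2b_2+x_1x_2b_{12},
\]
where $a,b_1,b_2,b_{12}$ do not depend on $x_1,x_2$. By Haar invariance, $(a,b_1)$ and $(a,b_2)$ have the same law. Also by Haar invariance, we may multiply $x_1$ and $x_2$ by independent uniform phases $\omega_1,\omega_2$ without changing the law of $\widehat F_Q$.

For large $n$, the bound \eqref{eq:four} still applies when $|x_1|^2=|x_2|^2=\delta\sigma_n^2n/(4K)$. Extracting Fourier coefficients in the two phases gives
\[
\|b_1\|_{L^4},\ \|b_2\|_{L^4}\le CKn^{-1/2},\qquad\|b_{12}\|_{L^4}\le CK^{3/2}n^{-1}.
\]

Let $\psi:\C^m\to\mathbb R$ have derivatives of orders $1,2,3$ bounded by $\Lambda$ as multilinear forms. Expand $\psi$ to second order at $a$. The linear terms and the mixed quadratic terms vanish after averaging over the phases. So
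\begin{equation}\label{eq:swap}
\E\psi(\widehat F_Q)=\E\psi(a)+(x_1^2+x_2^2)\,\chi+O(\Lambda K^3n^{-3/2}),
\end{equation}
where $\chi=\frac12\E\,D^2\psi(a)[\omega_1b_1,\omega_1b_1]=O(\Lambda K^2/n)$ does not depend on $x_1,x_2$.

We can pass from $\Sigma_n$ to $\sigma_n1$ in at most $n$ moves, each changing two entries and preserving $x_1^2+x_2^2$. Indeed, take one entry above $\sigma_n$ and one below, and set the one whose square is closer to $\sigma_n^2$ equal to $\sigma_n$. The entries stay bounded. The same applies to $\Sigma_n'$. The two resulting scalar matrices are joined by $n$ moves, each changing one squared entry by $O(n^{-1/2})$. Summing \eqref{eq:swap} over all moves gives
\[
\big|\E\psi(\widehat F_{\Sigma_n})-\E\psi(\widehat F_{\Sigma_n'})\big|\le C\Lambda K^3n^{-1/2}.
\]

\smallskip\noindent{\it Step 3: the coupling.} Convolve a $1$-Lipschitz function on $\C^m$ with a Gaussian law of variance $\varepsilon^2\le1$ in each real coordinate. This changes the function by at most $\varepsilon\sqrt{2m}$, and gives $\Lambda\le C\varepsilon^{-2}$. With $\varepsilon=n^{-1/6}$, Kantorovich duality shows that the Wasserstein distance between the laws of $\widehat F_{\Sigma_n}$ and $\widehat F_{\Sigma_n'}$ is at most $n^{-1/6+o(1)}$. So the two matrices can be coupled in such a way that, with probability tending to one,
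\[
|F_{\Sigma_n}-F_{\Sigma_n'}|\le n^{-1/7}\quad\text{on the disk of radius }0.8 .
\]

On the other hand, Proposition \ref{prop:point}, \eqref{eq:ZZ} and \eqref{eq:pot} give, on the unit disk,
\[
\E\big\|\log|F_{\Sigma_n}|\big\|_{L^1}\le C\log(2+K)+C\nu_n(B_n)=o(\log n).
\]
By Markov's inequality and (P3), with probability tending to one, $|F_{\Sigma_n}|\ge n^{-1/8}$ on the disk of radius $0.7$, outside disks whose radii add up to $o(1)$. By (P4), the zeros of the two functions are $o(1)$-matched in the disk of radius $1/2$. Undoing the rescaling proves the theorem. \qed

\end{document}
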